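\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi_{\frac12}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Short proofs of the Lau--Tjowasi theorems on the Houdr\'e--Tetali conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The isoperimetric constants $\varphi_p$ of a Markov chain interpolate between vertex expansion ($p=0$) and edge conductance ($p=1$).
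Houdr\'e and Tetali conjectured that $\ph \lesssim \sqrt{\lambda_2}$, where $\lambda_2$ is the spectral gap.
Lau and Tjowasi showed that this is false, but that it holds for every fixed exponent $p>\frac12$.
We give short, self-contained proofs of their results.
\begin{enumerate}
\item
We prove $\varphi_p^2 \leq \frac{4p^2}{2p-1}\lambda_2$ for reversible chains and $\frac12<p\leq 1$, slightly improving their constant, by generating a step of the chain from one uniform random variable.
\item
We deduce the bound of Morris and Peres for $p=\frac12$ from this by Jensen's inequality.
\item
We obtain counterexamples with the same parameters as theirs, using a walk on a cycle whose jumps are powers of two. The analysis needs only subadditivity and Chebyshev's sum inequality.
\end{enumerate}
The arguments also cover non-reversible chains, and they give a counterexample that is the simple random walk on a simple graph.
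\end{abstract}

\section{Introduction}

Talagrand~\cite{Tal93} measured the boundary of a subset of the hypercube by summing, over its points, the square root of the number of neighbors outside the set.
Houdr\'e and Tetali~\cite{HT04} studied the corresponding quantities for general chains and exponents.

\begin{definition}[Isoperimetric Constants~\cite{HT04}]
Let $(V,P,\pi)$ be a finite irreducible Markov chain with stationary distribution $\pi$, and write $P(x,T):=\sum_{y\in T}P(x,y)$.
For $0<p\leq 1$ and nonempty $S\subset V$, let
\[
\varphi_p(S):=\frac{1}{\pi(S)}\sum_{x\in S}\pi(x)\,P(x,\overline S)^p
\quad\text{and}\quad
\varphi_p(P):=\min_{0<\pi(S)\leq\frac12}\varphi_p(S).
\]
\end{definition}

For a reversible chain, let $\lambda_2$ be the second smallest eigenvalue of $I-P$.
Cheeger's inequality says that $\lambda_2\lesssim\varphi_1(P)\lesssim\sqrt{\lambda_2}$.
Lowering $p$ can only increase $\varphi_p$, so the content of the following conjecture is its upper bound.

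\begin{conjecture}[\cite{HT04}] \label{conj:HT}
Every irreducible reversible chain satisfies $\lambda_2\lesssim\ph(P)\lesssim\sqrt{\lambda_2}$.
\end{conjecture}

For lazy chains, meaning that $P(x,x)\geq\frac12$ for all $x$, evolving sets give this upper bound with a logarithmic loss.

\begin{theorem}[\cite{MP05}] \label{thm:MP}
Every lazy irreducible reversible chain satisfies
\[
\lambda_2\gtrsim\frac{\ph(P)^2}{\log\big(1/\ph(P)\big)}.
\]
\end{theorem}

Lau and Tjowasi~\cite{LT24} proved two theorems that complete the picture: the logarithm cannot be removed at $p=\frac12$, and it is not needed for any fixed $p>\frac12$.

\subsection{Our Results}

We give simpler proofs of both theorems.
The first one disproves Conjecture~\ref{conj:HT}.

\begin{theorem}[{\cite[Theorem 1.4]{LT24}}] \label{thm:counterexample}
For every $n\geq2$, there is an irreducible reversible chain on $n$ states with
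\[
\lambda_2\lesssim\frac{\log n}{n^2}
\quad\text{and}\quad
\ph(P)\gtrsim\frac{\log n}{n},
\quad\text{and hence}\quad
\lambda_2\lesssim\frac{\ph(P)^2}{\log\big(1/\ph(P)\big)}.
\]
\end{theorem}

The proof in~\cite{LT24} cuts an arbitrary subset of a cycle into arcs, bounds its boundary by an alternating sum of logarithms, proves that this sum has a concavity property, and merges the arcs one at a time.
We never look at the shape of the set.
We only use that the number of points leaving it under a translation is a subadditive function of the translation.
See Section~\ref{sec:counterexample}.

The second theorem is the positive one, which was proved in~\cite{LT24} with $4$ in place of $4p^2$.

\begin{theorem}[{cf.~\cite[Theorem 1.5]{LT24}}] \label{thm:main}
For every irreducible reversible chain and every $p\in(\frac12,1]$,
\[
\varphi_p(P)^2\leq\frac{4p^2}{2p-1}\cdot\lambda_2\leq\frac{4}{2p-1}\cdot\lambda_2.
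\]
\end{theorem}

The original proof uses summation by parts to reach an extremal problem over increasing sequences, which it bounds by a scaling recursion.
A second extremal problem is solved there to recover Theorem~\ref{thm:MP}.
In our proof, the only computation is $\int_0^1(pu^{p-1})^2\,du=p^2/(2p-1)$, and Theorem~\ref{thm:MP} is a corollary.
See Section~\ref{sec:positive}, which also treats non-reversible chains.

Section~\ref{sec:variants} is not needed for either theorem.
It shows that our method applies to the original example of~\cite{LT24}, and it answers the question, raised there, of whether a counterexample can be the simple random walk on a graph.

\subsection{Previous Work on the Techniques}

The closest work is~\cite{LT24}.
For Theorem~\ref{thm:main} we keep its outline, which is the usual one for Cheeger's inequality: truncate an eigenvector, average over level sets, and apply Cauchy--Schwarz.
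What changes is the treatment of the exponent $p$.
Our tool for this, inverse transform sampling, is standard, and the resulting estimate is a form of the classical comparison of Lorentz norms by monotone rearrangement.
Auxiliary uniform variables and rearrangements appear in this subject in the work of Morris and Peres~\cite{MP05} and of Montenegro~\cite{Mon05}.
Montenegro also showed that a logarithm is needed when $\ph(S)^2$ is compared with the ``spread'' of a single set $S$.
Trading a bound that blows up at a critical exponent for a logarithm at that exponent is a familiar extrapolation trick.

Our counterexample is a dyadic version of the one in~\cite{LT24}.
The idea of a walk on the cycle that jumps a distance about $r$ with probability about $r^{-2}$ is theirs, and so is the step of bounding the square root from below by a linear expression.
Subadditivity together with averaging over translations is the classical way to prove expansion of Cayley graphs; see~\cite{Ald87,BS92}.
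We apply it to all dyadic scales at once.

\section{Preliminaries} \label{sec:prelim}

The notation $f\lesssim g$ means $f\leq cg$ for an absolute constant $c>0$.
We write $[m]:=\{1,\ldots,m\}$, $a_+:=\max\{a,0\}$ and $a_-:=\max\{-a,0\}$.
All chains are finite and irreducible, with at least two states.

\medskip
{\bf Eigenvalues:}
Let $\inner{f}{g}:=\sum_x\pi(x)f(x)g(x)$.
The adjoint of $P$ is $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$, so $M:=\frac12(P+P^*)$ is stochastic and self-adjoint.
We let $\lambda_2$ be the second smallest eigenvalue of $I-M$.
For a reversible chain $M=P$, and this agrees with the introduction.
In general, Chung's directed Laplacian~\cite{Chu05} is $\Pi^{1/2}(I-M)\Pi^{-1/2}$ with $\Pi=\diag(\pi)$, so $\lambda_2$ is also its second smallest eigenvalue.

\medskip
{\bf Stationary Steps:}
A \emph{stationary step} is a random pair $(X,Y)$ with $\Pr[X=x,Y=y]=\pi(x)P(x,y)$.
Both $X$ and $Y$ have law $\pi$, and so expanding the square gives
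\begin{equation} \label{e:dirichlet}
\E\big[(f(X)-f(Y))^2\big]=2\inner{f}{f}-2\inner{f}{Mf}.
\end{equation}
If the chain is reversible, then $(X,Y)$ and $(Y,X)$ have the same law.

\section{Positive Results} \label{sec:positive}

We begin with the standard truncation of the second eigenvector.
Its short proof is in Section~\ref{sec:aux}.

\begin{lemma} \label{lem:truncation}
There is $f:V\to\R_{\geq0}$ with $\pi(\supp f)\leq\frac12$ such that, for a stationary step $(X,Y)$ and $\Delta:=f(X)-f(Y)$,
\[
\E[f(X)^2]=1\quad\text{and}\quad\E[\Delta^2]\leq2\lambda_2.
\]
\end{lemma}

The idea is to write the power $P(x,\overline S)^p$ as a weighted probability of stepping into $\overline S$, with one weight that serves all level sets $S$ of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label the states $1,\ldots,n$ so that $f(1)\leq\cdots\leq f(n)$, and let $S_t:=\{x:f(x)^2>t\}$ for $t\geq0$.
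Then $\pi(S_t)\leq\frac12$, and $\overline{S_t}$ is an initial segment of $[n]$.

Choose $X\sim\pi$ and, independently, a uniform $U\in(0,1)$.
Let $Y$ be the least $y$ with $P(X,[y])\geq U$.
Then $(X,Y)$ is a stationary step, and $Y\notin S_t$ if and only if $U\leq P(X,\overline{S_t})$.
Give this step the weight $W:=pU^{p-1}$.
Since $\int_0^q pu^{p-1}\,du=q^p$, we have $P(X,\overline{S_t})^p=\E[W\cdot\one\{Y\notin S_t\}\mid X]$, and therefore
\begin{equation} \label{e:level}
\varphi_p(P)\,\pi(S_t)
\leq\sum_{x\in S_t}\pi(x)\,P(x,\overline{S_t})^p
=\E\big[W\cdot\one\{f(Y)^2\leq t<f(X)^2\}\big].
\end{equation}
Integrate over $t\geq0$.
As $\int_0^\infty\pi(S_t)\,dt=\E[f(X)^2]=1$, we obtain
\begin{equation} \label{e:coarea}
\varphi_p(P)\leq\E\big[W\cdot(f(X)^2-f(Y)^2)_+\big].
\end{equation}
Now $(f(X)^2-f(Y)^2)_+\leq2f(X)\Delta_+$, so by Cauchy--Schwarz,
\[
\varphi_p(P)^2\leq4\,\E[W^2f(X)^2]\cdot\E[\Delta_+^2]\leq4\cdot\frac{p^2}{2p-1}\cdot\lambda_2.
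\]
In the last step, $\E[W^2f(X)^2]=\E[W^2]=p^2/(2p-1)$ by the independence of $U$ and $X$, and $\E[\Delta_+^2]=\frac12\E[\Delta^2]\leq\lambda_2$ by reversibility.
\end{proof}

\begin{remark}[Sweep Cuts] \label{rem:sweep}
The definition of $\varphi_p(P)$ was used only in~\eqref{e:level}.
So the same bound holds for the minimum of $\varphi_p(S_t)$ over the nonempty level sets.
\end{remark}

\subsection{Deducing the Bound of Morris and Peres} \label{sec:MP}

For $p\geq\frac12$ and any nonempty set $S$, Jensen's inequality gives
\begin{equation} \label{e:jensen}
\ph(S)^{2p}\leq\varphi_p(S).
\end{equation}
Let $\psi\in(0,1]$ be the minimum of $\ph(S_t)$ over the nonempty level sets, and choose $p$ with $2p-1=1/(2\log(e/\psi))$.
Then $\psi^{2(2p-1)}\geq1/e$, and so by~\eqref{e:jensen} and Remark~\ref{rem:sweep},
\[
\frac{\psi^2}{e}\leq\psi^{4p}\leq\frac{4\lambda_2}{2p-1}=8\lambda_2\log\frac e\psi.
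\]
Since $\ph(P)\leq\psi$, it follows that
\begin{equation} \label{e:MP}
\ph(P)^2\leq\psi^2\leq8e\,\lambda_2\log\frac{e}{\ph(P)}.
\end{equation}
As in~\cite{LT24}, this bound needs no laziness and is achieved by a sweep cut.
For a lazy chain $\ph(P)\leq1/\sqrt2$, so $\log(e/\ph(P))\leq4\log(1/\ph(P))$, and Theorem~\ref{thm:MP} follows.

\subsection{Non-Reversible Chains}

The extension stated in~\cite[Theorem 3.2]{LT24} takes one more step.

\begin{theorem} \label{thm:directed}
Every irreducible chain satisfies $\varphi_p(P)^2\leq\frac{4}{2p-1}\cdot\lambda_2$ for $p\in(\frac12,1]$, and also satisfies~\eqref{e:MP}.
\end{theorem}

Without reversibility, $\E[\Delta^2]$ need not split evenly between $\Delta_+$ and $\Delta_-$.
The proof of~\cite[Lemma 3.3]{LT24} passes over this point.
We keep the constant $4$ by subtracting a term of mean zero.

\begin{proof}
The derivation of~\eqref{e:coarea} did not use reversibility.
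The variable $D:=f(X)^2-f(Y)^2$ has mean zero, and satisfies $D_+\leq2f(X)\Delta_+$ and $D_-\leq2f(Y)\Delta_-$.
Subtracting $\frac12\E[D]$ from~\eqref{e:coarea} and using $W\geq p>\frac12$,
\[
\varphi_p(P)\leq\E\big[(W-\tfrac12)D_++\tfrac12D_-\big]
\leq\E\big[(2W-1)f(X)\Delta_++f(Y)\Delta_-\big].
\]
By Cauchy--Schwarz, the independence of $U$ and $X$, and $\E[W]=1$,
\[
\varphi_p(P)^2\leq\big(\E[(2W-1)^2]+1\big)\cdot\E[\Delta^2]
\leq\Big(\frac{4p^2}{2p-1}-2\Big)\cdot2\lambda_2
=\frac{4-8p(1-p)}{2p-1}\cdot\lambda_2.
\]
This proves the first claim.
Remark~\ref{rem:sweep} still applies, and Section~\ref{sec:MP} used only the bound $4\lambda_2/(2p-1)$, so~\eqref{e:MP} holds as well.
\end{proof}

\subsection{Proof of the Auxiliary Lemma} \label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:truncation}]
Take $g\neq0$ orthogonal to the constants with $Mg=(1-\lambda_2)g$.
It takes both signs, and after replacing $g$ by $-g$ if necessary, $\pi(\{g>0\})\leq\frac12$.
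Scale $g$ so that $f:=g_+$ has $\inner{f}{f}=1$.
Since $f\geq g$, $f\geq0$ and $M$ has nonnegative entries,
\[
\inner{f}{Mf}\geq\inner{f}{Mg}=(1-\lambda_2)\inner{f}{g}=1-\lambda_2.
\]
Now apply~\eqref{e:dirichlet}.
\end{proof}

\section{Counterexamples} \label{sec:counterexample}

We now prove Theorem~\ref{thm:counterexample}.
Throughout this section $k:=\lceil\log_2n\rceil$, so that $n\leq2^k<2n$, and the index $j$ ranges over $0,\ldots,k-1$.
We write $\theta:=2\pi/n$, where $\pi$ is the usual constant.

\begin{definition}[Dyadic Walk] \label{def:walk}
The state space is $\Z_n$.
For each $j$ and each sign, the walk moves from $x$ to $x\pm2^j$ with probability $4^{-j}/16$, and probabilities are added when destinations coincide.
With the remaining probability, which is at least $\frac56$, it stays at $x$.
\end{definition}

This chain is lazy, irreducible and symmetric, so it is reversible with respect to the uniform distribution.
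The weights are chosen so that each of the $k$ scales contributes about $1/n^2$ to $\lambda_2$ and about $1/n$ to the value of $\ph$ on a half cycle.

\begin{lemma} \label{lem:eigenvalue}
The dyadic walk has $\lambda_2\leq3k/n^2$.
\end{lemma}

\begin{proof}
The character $x\mapsto e^{\imath\theta x}$ is orthogonal to the constants, and it is an eigenvector of $I-P$ with eigenvalue
\[
\sum_j\frac{4^{-j}}{8}\big(1-\cos(2^j\theta)\big)
\leq\sum_j\frac{4^{-j}}{8}\cdot\frac{4^j\theta^2}{2}
=\frac{k\theta^2}{16}\leq\frac{3k}{n^2}.\qedhere
\]
\end{proof}

\subsection{Proof of the Isoperimetric Lower Bound}

Call a nonnegative function $b$ on an abelian group \emph{subadditive} if $b(0)=0$ and $b(d+d')\leq b(d)+b(d')$ for all $d,d'$.
The next lemma supplies the logarithmic factor.

\begin{lemma} \label{lem:subadditive}
If $b$ is subadditive on $\Z_n$, then
$\displaystyle\sum_j\frac{b(2^j)}{2^j}\geq\frac{k}{2n}\cdot\max_d b(d)$.
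\end{lemma}

\begin{proof}
The sequence $c_j:=b(2^j)/2^j$ is nonincreasing, because $b(2d)\leq2b(d)$.
Thus $\sum_{i,j}(c_i-c_j)(2^i-2^j)\leq0$, which rearranges to Chebyshev's sum inequality
\[
\Big(\sum_j2^j\Big)\Big(\sum_jc_j\Big)\geq k\sum_j2^jc_j=k\sum_jb(2^j).
\]
On the left, $\sum_j2^j<2n$.
On the right, $\sum_jb(2^j)\geq b(d)$ for every $0\leq d<n$, by the binary expansion of $d$.
\end{proof}

\begin{lemma} \label{lem:isoperimetry}
The dyadic walk has $\ph(P)\geq k/(32n)$.
\end{lemma}

\begin{proof}
Fix $S$ with $0<|S|\leq n/2$, and let
\[
b(d):=\big|\{x\in S:x+d\notin S\}\big|.
\]
This function is subadditive: if $x\in S$ and $x+d+d'\notin S$, then either $x$ is counted by $b(d)$ or $x+d$ is counted by $b(d')$.
Its average over $d\in\Z_n$ is $|S||\overline S|/n$, so $\max_db(d)\geq|S|/2$.

Let $x\in S$.
If $i$ is the least index with $x+2^i\notin S$, then
\[
\sqrt{P(x,\overline S)}\geq\frac{2^{-i}}{4}\geq\frac18\sum_j2^{-j}\cdot\one\{x+2^j\notin S\}.
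\]
If there is no such index, then the last sum is zero and the inequality between the outer terms still holds.
Summing over $x\in S$ and applying Lemma~\ref{lem:subadditive},
\[
|S|\cdot\ph(S)\geq\frac18\sum_j\frac{b(2^j)}{2^j}\geq\frac18\cdot\frac{k}{2n}\cdot\frac{|S|}{2}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:eigenvalue} and~\ref{lem:isoperimetry} are the first two claims of Theorem~\ref{thm:counterexample}.
They give $\lambda_2\lesssim\ph(P)^2/k$, and $0<\log(1/\ph(P))\leq\log(32n)\lesssim k$, which is the third claim.
The proof of Theorem~\ref{thm:counterexample} is complete.

\subsection{Two Further Counterexamples} \label{sec:variants}

Both examples use Lemma~\ref{lem:subadditive} and the following inequality, which comes from expanding the square.
For finite sequences $w_i\geq0$ and $q_i\in[0,1]$,
\begin{equation} \label{e:square}
\Big(\sum_iw_iq_i\Big)^2\leq2\sum_iw_iq_i\sum_{l\geq i}w_l.
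\end{equation}

\medskip
{\bf The Chain of Lau and Tjowasi:}
Here $P(x,x+d)=\min\{d,n-d\}^{-3}/C$ for $1\leq d<n$, with a normalizing constant $1\leq C\leq3$.
The character $e^{\imath\theta x}$ gives $\lambda_2\leq\sum_{d\leq n/2}d^{-3}(d\theta)^2\lesssim(\log n)/n^2$.
Let $S$ and $b$ be as in the proof of Lemma~\ref{lem:isoperimetry}.
For $x\in S$, apply~\eqref{e:square} with $w_d=d^{-2}$ and $q_d=\one\{x+d\notin S\}$.
Since $\sum_{l\geq d}l^{-2}\leq2/d$, this gives $(\sum_dq_d/d^2)^2\leq4\sum_dq_d/d^3\leq12P(x,\overline S)$.
Also, summing $b(2^j)\leq b(d)+b(2^j-d)$ over $0\leq d\leq2^j$ gives $2^jb(2^j)\leq2\sum_{d=1}^{2^j}b(d)$.
Hence
\[
|S|\cdot\ph(S)\gtrsim\sum_{d=1}^{n-1}\frac{b(d)}{d^2}
\gtrsim\sum_j4^{-j}\sum_{d=1}^{2^j}b(d)
\gtrsim\sum_j\frac{b(2^j)}{2^j}
\gtrsim\frac{k}{n}\cdot|S|.
\]
So we recover the bounds of Theorem~\ref{thm:counterexample} for the original chain too.

\medskip
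{\bf A Simple Random Walk:}
We can replace the weights of the dyadic walk by numbers of edges.

\begin{theorem} \label{thm:simple}
For every $k\geq1$, there is a connected regular simple graph on $8^k$ vertices whose simple random walk has $\lambda_2\lesssim k/4^k$ and $\ph(P)\gtrsim k/2^k$.
In particular, $\ph(P)^2/\lambda_2\gtrsim\log|V|$.
\end{theorem}

\begin{proof}
Let $n=2^k$, $N=4^k$ and $T_j:=\{(2^j,h):0\leq h<N/4^j\}$.
Take the Cayley graph of $V=\Z_n\times\Z_N$ whose generating set consists of all $(0,h)$ with $h\neq0$ and all elements of the sets $\pm T_j$.
It is simple and connected, and its degree lies between $N$ and $4N$.
The character $(x,h)\mapsto e^{\imath\theta x}$ gives $\lambda_2\leq\sum_j2\cdot4^{-j}(1-\cos(2^j\theta))\leq k\theta^2$.

Fix $S$ with $0<|S|\leq|V|/2$, and let $B(g):=|\{v\in S:v+g\notin S\}|$.
As before, $B$ is subadditive and $\max B\geq|S|/2$.
Let $\beta$ be the average of $B(0,h)$ over $h\in\Z_N$.
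If $\beta\geq|S|/8$, then $\ph(S)\geq\varphi_1(S)\geq N\beta/(4N|S|)\geq\frac1{32}\geq k/(32n)$.

Suppose instead that $\beta<|S|/8$.
Averaging $B(0,h)\leq B(0,h')+B(0,h-h')$ over $h'$ shows that $B(0,h)\leq2\beta<|S|/4$ for every $h$.
The function $b(d):=\min_hB(d,h)$ is subadditive on $\Z_n$ and satisfies $B(d,h)\leq b(d)+|S|/4$, so $\max b\geq|S|/4$.
For $v\in S$, let $q_j(v)$ be the fraction of $g\in T_j$ with $v+g\notin S$.
By~\eqref{e:square} with $w_j=2^{-j}$,
\[
P(v,\overline S)\geq\frac14\sum_j4^{-j}q_j(v)\geq\frac1{16}\Big(\sum_j2^{-j}q_j(v)\Big)^2.
\]
The sum $\sum_{v\in S}q_j(v)$ is the average of $B$ over $T_j$, so it is at least $b(2^j)$.
Lemma~\ref{lem:subadditive} now gives $|S|\cdot\ph(S)\geq\frac14\sum_jb(2^j)/2^j\geq k|S|/(32n)$.
\end{proof}

\subsection*{Concluding Remarks and Open Questions}

The factor $1/(2p-1)$ in Theorem~\ref{thm:main} has the right order.
Indeed, for the dyadic walk with $n=2^k$ and $k=\lceil1/(2p-1)\rceil$, inequality~\eqref{e:jensen} and Lemmas~\ref{lem:eigenvalue} and~\ref{lem:isoperimetry} give
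\[
\varphi_p(P)^2\geq\Big(\frac{k}{32n}\Big)^{4p}\gtrsim\frac{k^2}{n^2}\gtrsim\frac{\lambda_2}{2p-1}.
\]
We do not know the best constant for $\frac12<p<1$.
The graphs in Theorem~\ref{thm:simple} have degree of order $|V|^{2/3}$, and it would be interesting to know how small the degree can be when $\ph(P)^2/\lambda_2\gtrsim\log|V|$.

\begin{thebibliography}{Mon05}

\bibitem[Ald87]{Ald87}
D.~Aldous.
On the Markov chain simulation method for uniform combinatorial distributions and simulated annealing.
\emph{Probability in the Engineering and Informational Sciences}, 1:33--46, 1987.

\bibitem[BS92]{BS92}
L.~Babai and M.~Szegedy.
Local expansion of symmetrical graphs.
\emph{Combinatorics, Probability and Computing}, 1:1--11, 1992.

\bibitem[Chu05]{Chu05}
F.~Chung.
Laplacians and the Cheeger inequality for directed graphs.
\emph{Annals of Combinatorics}, 9:1--19, 2005.

\bibitem[HT04]{HT04}
C.~Houdr\'e and P.~Tetali.
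Isoperimetric invariants for product Markov chains and graph products.
\emph{Combinatorica}, 24:359--388, 2004.

\bibitem[LT24]{LT24}
L.~C.~Lau and D.~Tjowasi.
On the Houdr\'e-Tetali conjecture about an isoperimetric constant of graphs.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, Article 36, 2024.
Statement numbers refer to arXiv:2407.11357.

\bibitem[Mon05]{Mon05}
R.~Montenegro.
Vertex and edge expansion properties for rapid mixing.
\emph{Random Structures \& Algorithms}, 26:52--68, 2005.
arXiv:math/0410545.

\bibitem[MP05]{MP05}
B.~Morris and Y.~Peres.
Evolving sets, mixing and heat kernel bounds.
\emph{Probability Theory and Related Fields}, 133:245--266, 2005.
arXiv:math/0305349.

\bibitem[Tal93]{Tal93}
M.~Talagrand.
Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem.
\emph{Geometric and Functional Analysis}, 3:295--314, 1993.

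\end{thebibliography}

\end{document}
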